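\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{An Exact Theory of Andreev Reflection from a Chaotic Cavity\\
with Broken Electron--Hole Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A chaotic cavity is connected through ideal leads to a normal electrode and to a superconductor. When a magnetic field or a bias voltage prevents the holes from retracing the electrons, the conductance is no longer a function of the transmission eigenvalues, and it has been studied mainly by expanding in the inverse number of modes. Here the joint distribution of all the Andreev reflection eigenvalues is obtained exactly, for any numbers of modes in the two leads, with a field, a bias, or both. After a change of variables, these eigenvalues are distributed as the spectrum of a product of two independent matrices from Jacobi ensembles. Their density is a Gauss hypergeometric function of matrix argument. The large--$N$ limit reproduces the mean conductance found by Argaman and Zee. Beyond this limit we obtain closed conductance distributions for a single--mode normal lead, an exact ordering between the effects of field and bias, and the power law which governs small conductances.
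\end{abstract}

\maketitle

\section{Introduction}

A disordered grain between a normal and a superconducting electrode is the simplest mesoscopic system in which Andreev reflection and chaotic scattering act together. Argaman and Zee \cite{AZ} calculated its mean conductance by summing planar diagrams, to leading order in the number of modes $N$. They treated both the symmetric case, in which a reflected hole retraces the motion of the electron, and the non--symmetric case, in which a magnetic field or a bias voltage spoils this retracing. Fluctuations and higher orders were left open.

The two cases have since fared very differently. In the symmetric case the Andreev reflection eigenvalues are $T_j^2/(2-T_j)^2$, where the $T_j$ are the transmission eigenvalues of the grain \cite{Been92}. The distribution of the $T_j$ is known for all $N$ \cite{BeenRMP}, and even the large deviations of the conductance have been worked out \cite{Damle}.

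In the non--symmetric case the conductance depends also on the eigenvectors of the scattering matrix. Brouwer and Beenakker obtained the $O(N^0)$ terms of its mean and variance \cite{BBwl,BBucf,BB96}. The crossover in field and voltage \cite{Clerk} and the counting statistics \cite{Vanevic} have been studied at large $N$. Distributions are known for leads with a single mode \cite{Gopar}. They are also known when the coupling to the superconductor is so strong that the cavity belongs to one of the Altland--Zirnbauer ensembles \cite{AltZirn,BDWA,Beri}. To our knowledge, no distribution has been given for leads of general width.

The purpose of this paper is to supply that distribution. We show that the problem is equivalent, for every $N$, to finding the spectrum of a product of two independent random matrices of a classical type. In a magnetic field at zero bias these matrices turn out to be real, although the scattering matrix has no symmetry.

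The method replaces diagrams by the geometry of matrix balls \cite{Hua,FK90}, and several of its ingredients are borrowed. Hypergeometric functions of matrix argument entered the theory of normal cavities with tunnel barriers in Refs.~\cite{VK,JVK}. At finite bias our system amounts to two normal cavities in series \cite{AZ}, which have recently been described by a Brownian--motion model \cite{Dheer}. When the normal lead is the wider one, that case reduces to a convolution of Berezin kernels, of a kind familiar in harmonic analysis \cite{FK90,Neretin,WW}. The main work below concerns a field at zero bias, where electrons and holes remain correlated, and narrow normal leads, where the reflection matrix has no density. For the former we use a version of Zirnbauer's color--flavor transformation \cite{CFT}. The closest mathematical work we know is that of Nakahama \cite{Nakahama}, who computed Bergman norms for the symmetric pairs which appear here. Those norms are related to the moments of Sec.~II\,E, but our derivation does not use them.

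The paper is arranged as follows. The model is defined in the next subsection. The distribution is stated and derived in Sec.~II, and applied to the conductance in Sec.~III. Section IV contains conclusions, and the appendix checks the formulas against direct calculations.

\subsection*{Preliminaries}

Let the superconducting lead carry $m$ modes and the normal lead $n$ modes ($W_1$ and $W_2$ in Ref.~\cite{AZ}). We write $N=m+n$, $k=\min(m,n)$ and $l=\max(m,n)$. Electrons and holes are scattered in the cavity by the unitary matrices
\begin{equation}
S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix},\qquad
S_h=\begin{pmatrix} r_h&t_h'\\ t_h&r_h'\end{pmatrix},
\end{equation}
where $r$ and $r_h$ are $m\times m$. The superconductor converts electrons into holes, and holes into electrons, with amplitude $i$. The temperature is zero, the bias is far below the gap, and spin plays no role. Summing over repeated Andreev reflections gives \cite{Been92,AZ}
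\begin{equation}
T_{eh}=i\,t_h(1+rr_h)^{-1}t',\qquad
\sigma_{NS}=\frac{4e^2}{h}\,g,\qquad
g=\tr T_{eh}^\dagger T_{eh}=\sum_{j=1}^k X_j .
\label{Teh}
\end{equation}
The $X_j\in[0,1]$ are the Andreev reflection eigenvalues. Any remaining eigenvalues of $T_{eh}^\dagger T_{eh}$ vanish identically. We also use $\xi_j=X_j/(1-X_j)$.

There are three ways of breaking the symmetry completely. Each is described by the circular unitary or orthogonal ensemble (CUE or COE), and we assign to each two parameters $\beta$ and $\delta$:
\begin{center}
\begin{tabular}{cllcc}
\hline
Case & Perturbation & Ensemble & $\quad\beta\quad$ & $\quad\delta\quad$\\
\hline
I & field, zero bias & $S$ in the CUE, $S_h=S^*$ & 1 & $1/2$\\
II & bias, zero field & $S,S_h$ independent, in the COE & 1 & 0\\
III & field and bias & $S,S_h$ independent, in the CUE & 2 & 0\\
\hline
\end{tabular}
\end{center}
Here $S^*$ is the complex conjugate of $S$. At leading order in $N$ the three cases coincide, and Ref.~\cite{AZ} gives
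\begin{equation}
\av{g}\simeq\frac{nm}{n+2m}.
\label{AZresult}
\end{equation}

\section{Andreev eigenvalues from a product of two random matrices}

Consider $k\times k$ positive matrices, real symmetric for $\beta=1$ and complex Hermitian for $\beta=2$, and put $p=1+\beta(k-1)/2$. The beta distributions of the first and second kind, ${\rm Be}(\alpha_1,\alpha_2)$ and ${\rm Be}'(\alpha_1,\alpha_2)$, have the densities
\begin{equation}
\frac{\det B^{\alpha_1-p}\det(1-B)^{\alpha_2-p}}{\cB(\alpha_1,\alpha_2)}\quad(0<B<1),
\qquad
\frac{\det F^{\alpha_1-p}\det(1+F)^{-\alpha_1-\alpha_2}}{\cB(\alpha_1,\alpha_2)}\quad(F>0).
\end{equation}
Here $\cB(\alpha_1,\alpha_2)=\Gamma_k(\alpha_1)\Gamma_k(\alpha_2)/\Gamma_k(\alpha_1+\alpha_2)$, and $\Gamma_k(\alpha)\propto\prod_{i=1}^k\Gamma(\alpha-\beta(i-1)/2)$ is the multivariate gamma function. Our main result is the following.

\medskip
{\it In each of the three cases, and for all $m,n\ge1$, the numbers $\xi_1,\dots,\xi_k$ are distributed as the eigenvalues of $B^{1/2}FB^{1/2}$, where $B$ and $F$ are independent and}
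\begin{equation}
B\sim{\rm Be}(a,b),\quad F\sim{\rm Be}'(a',p),\qquad
a=\frac{\beta l}{2},\quad b=\frac{\beta n}{2}+p,\quad a'=\frac{\beta n}{2}+\delta .
\label{main}
\end{equation}
{\it Equivalently, with $\Delta(X)=\prod_{i<j}(X_i-X_j)$, the joint density of the Andreev reflection eigenvalues is}
\begin{equation}
P(X_1,\dots,X_k)\propto|\Delta(X)|^\beta\prod_jX_j^{a'-p}\;
\hyp(a'+p,\,b;\,a+b+p;\,1-X).
\label{jpdf}
\end{equation}

\medskip
Both factors have simple realizations \cite{Muirhead,Forrester}. One may take $B=OO^\dagger$, where $O$ is a $k\times l$ block of a Haar--distributed matrix in ${\rm O}(m+2n+1)$ for $\beta=1$, or in ${\rm U}(m+2n)$ for $\beta=2$. The density of $O$ is proportional to $\det(1-OO^\dagger)^{\beta n/2}$. One may also take
\begin{equation}
F=(CC^\dagger)^{-1/2}AA^\dagger(CC^\dagger)^{-1/2},
\label{Fgauss}
\end{equation}
with independent standard Gaussian matrices $A$ and $C$, of sizes $k\times(n+2\delta)$ and $k\times(2p/\beta)$.

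Subsection A shows that Eqs.~(\ref{main}) and (\ref{jpdf}) are equivalent. Subsection B expresses the $\xi_j$ through a matrix cross--ratio. Subsections C and D prove Eq.~(\ref{jpdf}) for $n\ge m$, and subsection E extends the result to $n<m$.

\subsection{Generalities}

For a partition $\kappa$, let $C_\kappa$ be the real or complex zonal polynomial, normalized by $\sum_{|\kappa|=j}C_\kappa(y)=(\tr y)^j$. Let $[\alpha]_\kappa=\prod_i(\alpha-\beta(i-1)/2)_{\kappa_i}$, where $(\alpha)_j$ is the rising factorial. The hypergeometric function is
\begin{equation}
\hyp(\alpha_1,\alpha_2;\alpha_3;y)=\sum_\kappa
\frac{[\alpha_1]_\kappa[\alpha_2]_\kappa}{[\alpha_3]_\kappa}\frac{C_\kappa(y)}{|\kappa|!}.
\end{equation}
We use the following standard facts \cite{Muirhead,FKbook}.

(i) $\hyp(\alpha_1,\alpha_2;\alpha_3;y)$ is the average of $\det(1-Uy)^{-\alpha_1}$ over $U\sim{\rm Be}(\alpha_2,\alpha_3-\alpha_2)$. It also equals $\det(1-y)^{\alpha_3-\alpha_1-\alpha_2}\hyp(\alpha_3-\alpha_1,\alpha_3-\alpha_2;\alpha_3;y)$.

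(ii) The average of $C_\kappa/C_\kappa(1_k)$ is $[\alpha_1]_\kappa/[\alpha_1+\alpha_2]_\kappa$ under ${\rm Be}(\alpha_1,\alpha_2)$. Under ${\rm Be}'(\alpha_1,\alpha_2)$ it is $(-1)^{|\kappa|}[\alpha_1]_\kappa/[p-\alpha_2]_\kappa$, provided that $\alpha_2>\kappa_1+p-1$. Such averages multiply for a product of independent, rotation--invariant matrices.

(iii) $C_\kappa(1_k)/[\beta k/2]_\kappa$ does not depend on $k$. The $C_\kappa$ with $\kappa_1\le K$ span the symmetric polynomials of degree at most $K$ in each variable.

It is useful to add a parameter $K\ge0$ to Eq.~(\ref{main}), taking $B_K\sim{\rm Be}(a,b+K)$ and $F_K\sim{\rm Be}'(a',p+K)$. Change variables from $F_K$ to $\Lambda=B_K^{1/2}F_KB_K^{1/2}$, and then to $X=\Lambda(1+\Lambda)^{-1}$. The Jacobians are $\det B_K^{-p}$ and $\det(1-X)^{-2p}$. The joint density of $B_K$ and $X$ is therefore
\begin{equation}
\varrho_K(B,X)=\frac{\det B^{a+K}\det(1-B)^{b+K-p}\det X^{a'-p}\det(1-X)^{K}}
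{\cB(a,b+K)\,\cB(a',p+K)\,\det[1-(1-B)(1-X)]^{a'+p+K}} .
\label{joint}
\end{equation}
For $K=0$, integration over $U=1-B$ with the help of (i) gives the matrix density
\begin{equation}
\frac{\cB(a+p,b)}{\cB(a,b)\,\cB(a',p)}\,\det X^{a'-p}\,\hyp(a'+p,b;a+b+p;1-X).
\label{norm}
\end{equation}
This shows that Eq.~(\ref{main}) is equivalent to Eq.~(\ref{jpdf}), and it fixes the normalization. For integer $K\ge\kappa_1$, fact (ii) gives
\begin{equation}
\av{C_\kappa(B_KF_K)}=(-1)^{|\kappa|}\,
\frac{C_\kappa(1_k)\,[a]_\kappa[a']_\kappa}{[c+K]_\kappa[-K]_\kappa},
\qquad c=a+b=1+\frac{\beta(m+2n-1)}{2}.
\label{modelmom}
\end{equation}

Finally, define
\begin{equation}
p_m=1+\beta(m-1)/2,\qquad \nu=\beta n/2+p_m .
\end{equation}
Thus $\nu=(N+1)/2$ in cases I and II, and $\nu=N$ in case III. For $n\ge m$ we have $p=p_m$ and $b=a+p=\nu$. The second identity in (i) then turns Eq.~(\ref{jpdf}) into
\begin{equation}
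P\propto|\Delta(X)|^\beta\prod_jX_j^{\beta n/2-p_m}\;\hyp(\nu-\delta,\nu;2\nu;1-X),
\label{target}
\end{equation}
which is the form we shall derive.

\subsection{The cross--ratio}

Introduce the $m\times m$ matrices
\begin{equation}
r_1=r_h,\quad r_2=-r^\dagger,\quad Y=r_1-r_2,\quad
H_1=1-r_1^\dagger r_1,\quad H_2=1-r_2r_2^\dagger .
\end{equation}
Unitarity gives $H_1=t_h^\dagger t_h$ and $H_2=t^\dagger t$. The determinants of $Y$ and of $1+rr_h$ are real--analytic on the connected ensembles, and they are nonzero at $S=S_h=1$. Both matrices are therefore invertible with probability one.

Let an electron enter from the normal lead. Call $v$ the electron amplitude which travels towards the superconductor, and $v_e$, $v_h$ the electron and hole amplitudes which leave through the normal lead. Then $v_h=it_hv$. The electron amplitude returning from the superconductor is $i\,r_h\,iv=-r_hv$. By unitarity of $S$ this same amplitude equals $r^\dagger v+t^\dagger v_e$, so that $Yv=-t^\dagger v_e$. If $T_{ee}$ denotes the normal reflection matrix of the whole junction, it follows that
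\begin{equation}
T_{eh}=-iZ\,T_{ee},\qquad Z=t_hY^{-1}t^\dagger .
\end{equation}
Flux conservation now reads $T_{ee}^\dagger(1+Z^\dagger Z)T_{ee}=1$. Hence the $\xi_j$ are the nonzero eigenvalues of $Z^\dagger Z$, or equivalently of
\begin{equation}
\Xi(r_1,r_2)=Y^{-1}H_2\,(Y^\dagger)^{-1}H_1 .
\label{cross}
\end{equation}

Let $D$ be the ball of $m\times m$ matrices with $x^\dagger x<1$. Let $D_s$ and $D_a$ be its symmetric and antisymmetric parts. For $w\in D$, the M\"obius map
\begin{equation}
h_w(x)=w+(1-ww^\dagger)^{1/2}\,x(1+w^\dagger x)^{-1}(1-w^\dagger w)^{1/2}
\end{equation}
is an automorphism of $D$ which takes $0$ to $w$. Put $Q=(1-w^\dagger w)^{-1/2}(1+w^\dagger r_1)$ and $L=(1+r_2w^\dagger)(1-ww^\dagger)^{-1/2}$. When $h_w$ is applied to both $r_1$ and $r_2$, one has the standard identities \cite{Hua}
\begin{equation}
Y\to L^{-1}YQ^{-1},\qquad
H_1\to(Q^\dagger)^{-1}H_1Q^{-1},\qquad
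H_2\to L^{-1}H_2(L^\dagger)^{-1}.
\end{equation}
Thus $\Xi\to Q\,\Xi\,Q^{-1}$, and the Andreev eigenvalues do not change. The second identity also gives
\begin{equation}
\det[1-h_w(z)^\dagger h_w(z)]=
\frac{\det(1-w^\dagger w)\det(1-z^\dagger z)}{|\det(1+w^\dagger z)|^{2}} .
\label{detid}
\end{equation}

The invariant measures are $d\mu=\det(1-x^\dagger x)^{-q}\,dx$, with $q=2m$, $m+1$ and $m-1$ on $D$, $D_s$ and $D_a$ respectively. For $n\ge m$, the block $r$ has the distribution \cite{Hua,Forrester}
\begin{equation}
\det(1-r^\dagger r)^{N}d\mu\ \text{ on }D\ \ \text{(CUE)},\qquad
\det(1-r^\dagger r)^{(N+1)/2}d\mu\ \text{ on }D_s\ \ \text{(COE)} .
\label{trunc}
\end{equation}

We also need a theorem of Faraut and Kor\'anyi \cite{FK90}. The holomorphic polynomials on $D$ (for $\beta=2$) or on $D_s$ (for $\beta=1$) split into irreducible spaces ${\cal P}_\kappa$. In the Fischer, or Gaussian, inner product these have reproducing kernels ${\cal K}_\kappa$, with ${\cal K}_\kappa(z,z)=C_\kappa(z^\dagger z)/|\kappa|!$, and
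\begin{equation}
\det(1-zw^\dagger)^{-\lambda}=\sum_\kappa[\lambda]_\kappa\,{\cal K}_\kappa(z,w).
\label{FK}
\end{equation}
For $\lambda>q-1$, the ${\cal P}_\kappa$ are orthogonal in the normalized measure $\det(1-w^\dagger w)^\lambda d\mu$. The inner product on ${\cal P}_\kappa$ is then the Fischer one divided by $[\lambda]_\kappa$. The same holds for the CUE or COE of $N\times N$ matrices, with $\lambda=N$ or $(N+1)/2$ respectively.

\subsection{Independent electrons and holes}

Take $n\ge m$ in case II or III. The points $r_1$ and $r_2$ are independent, and each has the distribution $\det(1-x^\dagger x)^\nu d\mu$, on $D_s$ or $D$ respectively. Write $r_2=w=h_w(0)$ and $r_1=h_w(z)$. Then $\Xi$ is similar to $\Xi(z,0)=(z^\dagger z)^{-1}-1$. Hence $X_j=1-R_j$, where the $R_j$ are the eigenvalues of $z^\dagger z$.

By Eq.~(\ref{detid}), the distribution of $z$ is proportional to
\begin{equation}
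\det(1-z^\dagger z)^\nu\,d\mu(z)\int d\mu(w)\,
\frac{\det(1-w^\dagger w)^{2\nu}}{|\det(1+w^\dagger z)|^{2\nu}} .
\end{equation}
By Eq.~(\ref{FK}) and the orthogonality just quoted, the integral is proportional to
\begin{equation}
\sum_\kappa\frac{[\nu]_\kappa^2}{[2\nu]_\kappa}\,{\cal K}_\kappa(z,z)=\hyp(\nu,\nu;2\nu;R).
\end{equation}
The radial part of $dz$ is $|\Delta(R)|^\beta dR$, and $\nu-q=\beta n/2-p_m$. This gives Eq.~(\ref{target}) with $\delta=0$.

\subsection{A magnetic field at zero bias}

Now take $n\ge m$ in case I. Here $r_1=r^*$ and $r_2=-r_1^T$. The two points are therefore mirror images under the isometry $x\to-x^T$, whose fixed set is $D_a$.

The ball $D$ is complete, simply connected and of non--positive curvature, and $D_a$ is a complete, totally geodesic submanifold. Every point of $D$ is thus reached along exactly one geodesic normal to $D_a$. The normal geodesics at the origin fill $D_s$, and for $w\in D_a$ the map $h_w$ commutes with the mirror. We obtain global coordinates (the Mostow decomposition \cite{Mostow})
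\begin{equation}
r_1=h_w(z),\qquad r_2=h_w(-z),\qquad w\in D_a,\quad z\in D_s .
\end{equation}
Write $z=u\sqrt R\,u^T$, with $u$ unitary and $R$ diagonal. Evaluating $\Xi(z,-z)$ gives
\begin{equation}
\xi_j=\frac{(1-R_j)^2}{4R_j},\qquad X_j=\left(\frac{1-R_j}{1+R_j}\right)^2 .
\label{XR}
\end{equation}
This is the formula of the symmetric case, with $1-R_j$ in place of $T_j$. The effect of the field is contained in the distribution of the $R_j$.

The group generated by the $h_w$ with $w\in D_a$ preserves $d\mu$ on $D$. It acts transitively on $w$, and acts on $z$ by rotations $z\to uzu^T$. It is therefore enough to compute the Jacobian at $w=0$ and $z=\sqrt R$. To first order in $w$ we have $h_w(z)=z+w-zw^\dagger z$. The antisymmetric part of this matrix has the elements $w_{ij}+\sqrt{R_iR_j}\,w_{ij}^*$, so that each pair $i<j$ contributes a factor $1-R_iR_j$. With Eqs.~(\ref{detid}) and (\ref{trunc}) we find
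\begin{equation}
P(R)\propto|\Delta(R)|\prod_{i<j}(1-R_iR_j)\prod_j(1-R_j)^{N-2m}\;I(z),
\label{PR}
\end{equation}
where
\begin{equation}
I(z)=\int_{D_a}d\mu(w)\,\frac{\det(1-w^\dagger w)^{N}}{|\det(1+w^\dagger z)|^{2N}} .
\end{equation}

To evaluate $I$, consider holomorphic functions of a complex $2N\times m$ matrix $\chi$, with the standard Gaussian inner product $(\cdot,\cdot)$. Let $J$ be the $2N\times2N$ symplectic unit. For $w\in D_a$ and $z\in D_s$ define
\begin{equation}
e_w=\exp\left[\tfrac12\tr(w^T\chi^TJ\chi)\right],\qquad
f_z=\exp\left[\tfrac12\tr(z\chi^T\chi)\right].
\end{equation}
These are Gaussians with the symmetric matrices $J\otimes w$ and $1\otimes z$. Two Gaussians with matrices $M_1$ and $M_2$ have the inner product $\det(1-M_1^\dagger M_2)^{-1/2}$. Therefore
\begin{equation}
(e_w,e_{w'})=\det(1-w^\dagger w')^{-N},\qquad
(e_w,f_z)=\det(1+iw^\dagger z)^{-N}.
\label{overlaps}
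\end{equation}
In the second formula we used that $J$ has the eigenvalues $\pm i$, and that transposition gives $\det(1+iw^\dagger z)=\det(1-iw^\dagger z)$.

The polynomials invariant under $\chi\to U\chi$, with $U$ in the compact symplectic group ${\rm Sp}(N)\subset{\rm U}(2N)$, are generated by the elements of $\chi^TJ\chi$ \cite{Weyl}. The $e_w$ thus span the invariant subspace. Moreover, for $N\ge m$ the first expression in Eq.~(\ref{overlaps}) is the reproducing kernel of the Bergman space on $D_a$ with weight $\det(1-w^\dagger w)^Nd\mu$ \cite{Hua,FK90}. It follows that, for any $f$, the integral of $|(e_w,f)|^2$ with this weight is a constant times $\|\Pi f\|^2$, where $\Pi$ is the orthogonal projection onto the invariants.

The projection $\Pi$ is the Haar average over ${\rm Sp}(N)$. The factor $i$ in Eq.~(\ref{overlaps}) can be absorbed into $w$. Taking $f=f_z$, we obtain
\begin{equation}
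I(z)\propto\int_{{\rm Sp}(N)}dU\,\det(1-U^TU\otimes z^\dagger z)^{-1/2}.
\end{equation}

The matrix $U^TU$ belongs to the circular ensemble of the symmetric space ${\rm Sp}(N)/{\rm U}(N)$. Its eigenvalues are $e^{\pm2i\theta_s}$ with $s=1,\dots,N$, and the variables $y_s=\cos^2\theta_s$ have a density proportional to $|\Delta(y)|$ on $[0,1]^N$ \cite{Duenez}. They are thus the eigenvalues of a real $N\times N$ matrix with distribution ${\rm Be}(\nu,\nu)$, where $\nu=(N+1)/2$. By Eq.~(\ref{XR}),
\begin{equation}
|1-R_je^{2i\theta_s}|^2=(1+R_j)^2\,[1-y_s(1-X_j)].
\end{equation}
We now insert the Cauchy identity for zonal polynomials \cite{Macdonald},
\begin{equation}
\prod_{s,j}[1-y_s(1-X_j)]^{-1/2}=\sum_\kappa[N/2]_\kappa\,
\frac{C_\kappa(y)}{C_\kappa(1_N)}\,\frac{C_\kappa(1-X)}{|\kappa|!},
\end{equation}
and average over $y$ with the help of (ii). The result is
\begin{equation}
I(z)\propto\prod_j(1+R_j)^{-N}\;\hyp(N/2,\nu;2\nu;1-X).
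\end{equation}

It remains to change variables in Eq.~(\ref{PR}), using
\begin{equation}
X_j-X_i=\frac{4(R_i-R_j)(1-R_iR_j)}{(1+R_i)^2(1+R_j)^2},\qquad
\frac{dX_j}{dR_j}=-\frac{4(1-R_j)}{(1+R_j)^3}.
\end{equation}
The two--body factors combine into $|\Delta(X)|$. The one--body factors combine into
\begin{equation}
\left(\frac{1-R_j}{1+R_j}\right)^{N-2m-1}=X_j^{(n-m-1)/2}.
\end{equation}
This gives Eq.~(\ref{target}) with $\delta=1/2$.

\subsection{Narrow normal leads}

For $n<m$ the matrix $r$ lies on the boundary of the ball, and Eq.~(\ref{trunc}) fails. We therefore pass to polynomial averages, which are rational functions of $n$. All three cases can be treated together.

First let $n\ge m$, and let $K$ be a non--negative integer. By Eq.~(\ref{cross}),
\begin{equation}
|\det Y|^2=\det H_1\det H_2/\det\Xi .
\end{equation}
Write $[\alpha]_K=\Gamma_m(\alpha+K)/\Gamma_m(\alpha)$. According to Eq.~(\ref{trunc}), weighting the ensemble by $(\det H_1\det H_2)^K$ replaces $n$ by $n+2K/\beta$. The average of this weight is the beta integral
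\begin{equation}
\av{(\det H_1\det H_2)^K}=\frac{[a]_K[a']_K}{[\nu]_K[\nu-\delta]_K}.
\end{equation}
In case I the integral first appears as $\prod_{i=1}^m(n-i+1)_{2K}/(N-i+1)_{2K}$, and the duplication formula brings it to this form.

The shift of $n$ raises each of $a$, $b$ and $a'$ by $K$ in Eq.~(\ref{main}), which is already proved for $n\ge m$. The remaining weight, $\det\Xi^{-K}=\det(BF)^{-K}$, turns the shifted matrices into $B_K$ and $F_K$. Its average is $[c+K]_K[p_m]_K/([a]_K[a']_K)$. For $\kappa_1\le K$, Eq.~(\ref{modelmom}) therefore gives
\begin{equation}
\av{|\det Y|^{2K}C_\kappa(\Xi)}=M_K\,(-1)^{|\kappa|}\,
\frac{C_\kappa(1_m)\,[\beta n/2]_\kappa[a']_\kappa}{[c+K]_\kappa[-K]_\kappa},
\qquad
M_K=\frac{[c+K]_K[p_m]_K}{[\nu]_K[\nu-\delta]_K}.
\label{moments}
\end{equation}

The quantity averaged here is a polynomial in the elements of $r_1$, $r_2$ and their conjugates. Indeed, $\det Y$ times any minor of $Y^{-1}$ is a polynomial. By the Cauchy--Binet formula, so is $|\det Y|^2$ times any elementary symmetric function of the eigenvalues of $\Xi$. Finally, $C_\kappa$ has degree at most $K$ in these functions.

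Apply the Faraut--Kor\'anyi theorem to the $N\times N$ circular ensembles. A polynomial in the $m\times m$ corner involves only partitions $\tau$ with at most $m$ parts. Its average is thus a fixed finite linear combination of the numbers $1/\prod_{i\le m}(N-i+1)_{\tau_i}$ for the CUE, or $1/\prod_{i\le m}((N+2-i)/2)_{\tau_i}$ for the COE. This is valid for every $N\ge m$. At fixed $m$, $K$ and $\kappa$, both sides of Eq.~(\ref{moments}) are therefore rational in $n$. They agree for all $n\ge m$, and hence for all $n\ge1$.

Now let $n<m$, so that $k=n$ and $a=\beta m/2$. By (iii), we have $C_\kappa(1_m)[\beta n/2]_\kappa=C_\kappa(1_n)[a]_\kappa$. The right side of Eq.~(\ref{moments}) is then $M_K$ times the average (\ref{modelmom}) for $n\times n$ matrices. By (iii) again, the same relation holds for every symmetric polynomial in $\xi_1,\dots,\xi_n$ of degree at most $K$ in each variable.

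Fix a symmetric polynomial $\psi(X)$. For all sufficiently large integers $K$, the function $\prod_j(1+\xi_j)^K\psi(X)$ is a polynomial of that kind. With $\omega=|\det Y|^2\det(1+\Xi)$, Eq.~(\ref{joint}) then gives
\begin{equation}
\av{\omega^K\psi(X)}=A(K)\int dB\,dX\,\varrho_0(B,X)\,\Omega(B,X)^K\,\psi(X),
\label{carlson}
\end{equation}
where
\begin{equation}
\Omega=\frac{\det B\,\det(1-B)}{\det[1-(1-B)(1-X)]},\qquad
A(K)=\frac{M_K\,\cB(a,b)\,\cB(a',p)}{\cB(a,b+K)\,\cB(a',p+K)} .
\end{equation}

The last step is to continue this identity to $K=0$. The weight $\omega$ is positive with probability one, and it is bounded because it is a polynomial on a compact set. We have $0<\Omega\le1$, because the denominator of $\Omega$ is at least $\det B$. By the duplication formula, $A(K)$ is a constant times $4^{mK}$ times a product of ratios $\Gamma(K+x)/\Gamma(K+x')$ with $x,x'>0$.

Both sides of Eq.~(\ref{carlson}) are therefore analytic for ${\rm Re}\,K>0$ and continuous up to the imaginary axis. Their difference becomes bounded after division by $e^{sK}(1+K)^{s}$ for a suitable $s>0$. It vanishes at all large integers, so by Carlson's theorem it vanishes identically.

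Setting $K=0$ and using $A(0)=1$, we see that $\av{\psi(X)}$ equals its average with the density (\ref{norm}). Symmetric polynomials determine a symmetric distribution on $[0,1]^k$. This completes the proof of Eqs.~(\ref{main}) and (\ref{jpdf}).

\section{Applications to the conductance}

The simplest application is to a normal lead with one mode and a superconducting lead of any width. Then $g=X_1$, and Eq.~(\ref{norm}) gives the complete distribution of the conductance:
\begin{align}
P_{\rm I}(g)&=\frac{m}{m+3}\;\hyp\!\left(2,\tfrac32;\tfrac{m+5}{2};1-g\right),\nonumber\\
P_{\rm II}(g)&=\frac{m}{2(m+3)\sqrt g}\;\hyp\!\left(\tfrac32,\tfrac32;\tfrac{m+5}{2};1-g\right),\\
P_{\rm III}(g)&=\frac{m}{m+2}\;\hyp(2,2;m+3;1-g).\nonumber
\end{align}
For $m=1$, 2 and 3, the function $P_{\rm I}$ is respectively
\begin{equation}
\frac{1}{\sqrt g\,(1+\sqrt g)^2},\qquad
\frac{3}{2(1-g)^2}\left[\frac{(2+g)\,{\rm artanh}\sqrt{1-g}}{\sqrt{1-g}}-3\right],\qquad
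\frac{4}{(1+\sqrt g)^3}.
\end{equation}
The singularity at $g=0$ is an inverse square root for $m=1$ and a logarithm for $m=2$. For $m\ge3$ the density stays finite.

For any $n$, the limit $m\to\infty$ gives $B\to1$. In case I, Eq.~(\ref{jpdf}) then reduces to $P\propto|\Delta(X)|$, which is the known distribution of the class--C circular ensemble \cite{BDWA}. Our result describes the whole approach to that ensemble as the superconducting lead is widened.

The product form also gives an exact comparison between a field and a bias. Cases I and II share the same $B$, and they differ only in that the matrix $A$ of Eq.~(\ref{Fgauss}) has one more column in case I. The two products can thus be realized on a common probability space so that they differ by a non--negative matrix of rank one. Their eigenvalues interlace, and hence
\begin{equation}
0\le g_{\rm I}-g_{\rm II}\le1 .
\end{equation}
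In particular, for all $m$ and $n$, the conductance is at least as likely to exceed any given value in a field at zero bias as at finite bias without a field. This is a finite--$N$ counterpart of the observation of Ref.~\cite{BBucf} that the two situations have the same variance at large $N$.

We next determine the probability of a very small conductance, which is inaccessible to an expansion in $1/N$. Writing $\asymp$ for upper and lower bounds with constants that depend only on $m$ and $n$, we claim that as $\epsilon\to0$
\begin{equation}
{\rm Prob}(g<\epsilon)\asymp\epsilon^{\gamma}\,|\ln\epsilon|^{\eta},\qquad
\gamma=\frac\beta2\sum_{j=1}^n\min(2j-1+2\delta,\,m).
\label{tail}
\end{equation}
Here $\eta=1$ if $m=2j-1+2\delta$ for some $1\le j\le n$, and $\eta=0$ otherwise. Exponents of this type are known for products of matrices in statistical learning theory \cite{AW}.

To prove Eq.~(\ref{tail}), note that $g\le\sum_j\xi_j\le2g$ whenever $g\le1/2$. We may therefore replace $g$ by $\tr BF=\sum_jf_j|O_j|^2$. Here $f_1<\dots<f_k$ are the eigenvalues of $F$, and the $O_j$ are the rows of $O$ in the corresponding basis. Each row has $2a$ real components. The density of $O$ is bounded, and it is bounded away from zero near the origin. Hence
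\begin{equation}
{\rm Prob}(\tr BF<\epsilon\,|\,F)\asymp\prod_j\min(1,\epsilon/f_j)^{a}.
\end{equation}

The density of the $f_j$ is proportional to $|\Delta(f)|^\beta\prod_jf_j^{a'-p}(1+f_j)^{-a'-p}$. The inequality $|\Delta(f)|\le\prod_jf_j^{j-1}$ bounds the probability from above by a constant times
\begin{equation}
\prod_{j=1}^k\int_0^\infty df\,\frac{f^{d_j-1}\min(1,\epsilon/f)^a}{(1+f)^{a'+p}},
\qquad d_j=\frac\beta2\,(n-k+2j-1+2\delta).
\end{equation}
The $j$th integral is of order $\epsilon^{\min(d_j,a)}$, with an extra logarithm when $d_j=a$.

For the lower bound, restrict $f_j$ to $[4^j\epsilon,\,2\cdot4^j\epsilon]$ if $d_j<a$, to $[4^{k+1}\epsilon,\,1]$ if $d_j=a$, and to $[4^j,\,2\cdot4^j]$ if $d_j>a$. Successive eigenvalues then differ by at least a factor of two. The inequality for $\Delta$ is reversed up to a constant, and the same order results. Since $a=\beta(n-k+m)/2$, the sum $\sum_{j\le k}\min(d_j,a)$ equals $\gamma$. This proves Eq.~(\ref{tail}).

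It is instructive to compare with the symmetric case. There the $T_j$ have a density proportional to $|\Delta(T)|\prod_jT_j^{(l-k-1)/2}$ \cite{BeenRMP}, and $X_j\simeq T_j^2/4$, so that scaling gives the exponent $nm/4$. In a field, Eq.~(\ref{tail}) gives $\gamma=\sum_{j=1}^n\min(j,m/2)$. This exceeds $nm/4$ for $m<2n+2$ and is smaller for $m>2n+2$. A field thus makes nearly insulating samples rarer when the superconducting lead is narrow, and more common when it is wide. For large $N$ the change occurs at $m/N=2/3$. This is close to, but distinct from, the value of about $0.65$ at which the mean magnetoconductance changes sign \cite{AZ}.

Finally, we check that the leading order of Ref.~\cite{AZ} is recovered. For $N\to\infty$ at fixed $m/n$, the matrices $B$ and $F$ are asymptotically free, and their ${\cal S}$--transforms multiply \cite{BV,MS}. In all three cases these transforms are
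\begin{equation}
{\cal S}_B(x)=\frac{m+2n+kx}{l+kx},\qquad {\cal S}_F(x)=\frac{-kx}{n+kx}.
\end{equation}
By the definition of the transform, $G(s)=\sum_js\xi_j/(1+s\xi_j)$ satisfies
\begin{equation}
s=\frac{G}{k-G}\,{\cal S}_B(-G/k)\,{\cal S}_F(-G/k)=\frac{G^2\,(m+2n-G)}{(n-G)^2\,(m-G)} .
\end{equation}
At $s=1$ we have $G=g$. The cubic and quadratic terms then cancel, leaving $g=nm/(n+2m)$, in agreement with Eq.~(\ref{AZresult}).

\section{Conclusions and outlook}

We have obtained the exact joint distribution of the Andreev reflection eigenvalues of a chaotic normal--superconducting junction, for leads of any width and for each way of breaking the symmetry between electrons and holes. Together with the known solution of the symmetric case, this determines the conductance distribution in all four limiting regimes of field and bias. The mean, the variance and the statistics of the shot noise are all integrals over the density (\ref{jpdf}).

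In case I the result also fixes the distribution of the complete reflection matrix. The unitary factors in its polar decomposition \cite{BDWA} are uniformly distributed, by the invariance of the CUE. The normal lead may therefore be divided among several electrodes. So may the superconducting lead, since the phases of the order parameters can be absorbed into $S$.

Three restrictions remain. The leads are ideal, and a barrier at the superconductor would spoil the invariance of the weight (\ref{trunc}) under unitary rotations. The symmetry is broken completely, so that the crossover at weak field or bias is not described. Spin--orbit scattering is absent. Including it interchanges the roles of the symmetric and antisymmetric matrices in Sec.~II\,D. This suggests a product of quaternion matrices in place of Eq.~(\ref{main}), but we have not proved such a result.

\section*{Appendix}

Here we check case I against three direct calculations.

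For $m=1$ the matrix $r$ is a number, and its phase drops out of $rr^*$. Then $X=T^2/(2-T)^2$, where $T=1-|r|^2$ has the density $nT^{n-1}$. This gives $P(X)\propto X^{n/2-1}(1+\sqrt X)^{-N}$. Equation (\ref{target}) gives the same, because $\hyp(\frac N2,\frac{N+1}2;N+1;1-X)=2^N(1+\sqrt X)^{-N}$.

For $m=2$, write
\begin{equation}
\det(r+r^T)=3\det r+(r_{11}r_{22}+r_{12}r_{21}-r_{12}^2-r_{21}^2).
\end{equation}
The two terms lie in ${\cal P}_{(1,1)}$ and ${\cal P}_{(2)}$, and their squared Fischer norms are 18 and 6. Therefore
\begin{equation}
\av{|\det Y|^2}=\frac{18}{N(N-1)}+\frac{6}{N(N+1)}=\frac{12(2N+1)}{N(N^2-1)},
\end{equation}
which is the value of $M_1$ in Eq.~(\ref{moments}).

The third check tests the continuation to narrow leads, with $m=2$ and $n=1$. A rotation $r\to uru^T$ brings $t$ to the form $(0,\sqrt T)$, and then $|\det Y|^2\xi_1=4T^2|r_{11}|^2$. Here $T$ has the density $2T$, and $r_{11}$ is an element of an independent $2\times2$ Haar unitary matrix. The average is $4\cdot\frac12\cdot\frac12=1$. Equation (\ref{moments}) with $K=1$ and $\kappa=(1)$ gives $M_1/(c+1)=(7/2)/(7/2)=1$ as well.

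\end{document}
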